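\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rcode}{\mathcal{R}_{\mathrm{code}}}
\newcommand{\Rcut}{\mathcal{R}_{\mathrm{cut}}}
\newcommand{\Ranti}{\mathcal{R}_{\mathrm{anti}}}
\newcommand{\Scode}{S_{\mathrm{code}}}
\newcommand{\Scut}{S_{\mathrm{cut}}}
\newcommand{\Santi}{S_{\mathrm{anti}}}

\begin{document}

\title{Cuts Do Not Approximate the Sum Capacity\\ of Undirected Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
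\maketitle

\begin{abstract}
We show that the cut-set bound can overestimate the sum capacity of an undirected network with $k$ unicast sessions by a factor of $\Omega(\log\log k)$. This holds for arbitrary, possibly nonlinear, network codes. To the best of our knowledge, only constant separations were known for this objective. The rates that witness our gap satisfy a condition that is stronger than the cut condition: the Laplacian of the demands is dominated by the Laplacian of the network. So, the Goemans--Linial relaxation of the sparsest cut also fails to approximate the coding capacity within a constant factor.

Our proof uses an entropy inequality that is indexed by a labeling of a rooted tree. Inequalities of the same form underlie Cao's recent $\Omega(\sqrt{\log k})$ separation for the common rate of all sessions, and we determine how far they can go. For the sum capacity, they never improve on the cut-set bound by more than $O(\log\log k)$, so our separation is the best that they can certify. For the whole capacity region of an $n$-vertex network, they never improve on it by more than $O(\sqrt{\log n}(\log\log n)^2)$. In particular, they cannot establish the $\Omega(\log n)$ gap that Adler et al.\ asked about. That question remains open.
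\end{abstract}

\section{Introduction}

The multiple-unicast problem is one of the basic problems of network information theory \cite{AhlswedeCLY00,HarveyKL06}. We are given an undirected capacitated network and $k$ source-sink pairs, called sessions, and each source wants to send its own message to its sink. The vertices may forward what they receive, which leads to multicommodity flow. They may also compute arbitrary functions of it, which leads to network coding. Either way, the total rate of the sessions separated by a cut cannot exceed the capacity of that cut. This is the cut-set bound.

The relation between flows and cuts is well understood. By the work of Leighton and Rao \cite{LeightonR99}, Linial et al.\ \cite{LinialLR95}, and Aumann and Rabani \cite{AumannR98}, flows always come within a factor of $O(\log k)$ of the cut-set bound, and this is tight on expanders. The coding capacity lies between these two quantities. Li and Li \cite{LiL04} conjectured that it always coincides with the value of the flow. This conjecture was recently disproved, by Zhang et al.\ \cite{ZhangLL26} among others, and Cao \cite{Cao26a} showed that coding can even attain the cut-set bound on networks where flows lose a factor of $\Theta(\log k)$.

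It is thus natural to ask how well cuts describe what coding can do. Already in 2006, Adler et al.\ \cite{AdlerHJKL06} asked whether the cut-set bound can exceed the coding rate of an $n$-vertex network by a factor of order $\log n$. For twenty years, only constant gaps were known for unrestricted codes. The standard example is the network of Okamura and Seymour \cite{OkamuraS81}, on which the gap is $\frac43$ \cite{HarveyKL06,JainVYY05}. Very recently, Cao \cite{Cao26b} proved a gap of $\Omega(\sqrt{\log k})$, and of $\Omega(\sqrt{\log n})$, for the largest rate that all sessions can attain simultaneously. He also proved a tight gap of $\Theta(\log k)$ for affine codes in any fixed characteristic.

\paragraph{Sum Capacity.}
The other standard measure of throughput is the largest achievable sum of the rates. It is the coding counterpart of the maximum multicommodity flow. Here, too, the cut-set bound is within a factor of $O(\log k)$ of the truth, by the theorem of Garg et al.\ \cite{GargVY96}.

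A separation for the sum capacity is a stronger kind of statement than one for the common rate, because the code is now free to choose which sessions to serve. In particular, the argument of \cite{Cao26b} does not provide one. It assigns prices to the sessions that range over $\Theta(\log k)$ different scales, and it obtains the gap by adding up equal contributions from all these scales. A code that maximizes the sum of the rates can simply serve the cheapest sessions. As far as we know, it was open whether, for unrestricted codes, cuts approximate the sum capacity within a constant factor.

\subsection{Our Contribution}

In this paper, we show that they do not. We construct explicit unit-capacity networks with $k$ sessions on which the cut-set bound exceeds the sum capacity by a factor of at least $\frac{1}{24}\log\log k$ (Theorem \ref{thm:gap}).\footnote{Throughout, $\log$ denotes the logarithm to base $2$.} The bound applies to all codes, even those with vanishing error.

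We certify that our rates obey the cut-set bound by comparing electrical energies. Specifically, we show that every assignment of potentials to the vertices has no more energy on the demands than on the edges of the network. Cuts correspond to potentials with values in $\{0,1\}$, and the cut estimate of \cite{Cao26b} concerns only such potentials. Since we allow real values, we can apply the comparison to each coordinate of a vector embedding. Consequently, the Goemans--Linial semidefinite relaxation of the sparsest cut (see \cite{AroraLN08}) also exceeds the coding capacity by a factor of $\Omega(\log\log k)$.

On the coding side, we use what we call an \emph{antichain inequality}. One labels every vertex of the network with a copy of a fixed rooted tree whose nodes carry symbols. The price of a pair of vertices is the size of the largest antichain of tree nodes on which their labels differ. These inequalities are a special case of the width bound of Cao \cite{Cao26b}, and they are the case that his $\Omega(\sqrt{\log k})$ separation uses. What is new in our network is that all the sessions have the same price. They live at many different depths of the tree, and each edge serves all these depths at once.

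Our second contribution is to determine the power of antichain inequalities (Theorem \ref{thm:limits}). We show how to round any of them to a distribution over cuts, one scale at a time, with a loss of only $O(\log\log k)$. This has two consequences.
\begin{enumerate}[(1)]
\item The largest gap for the sum capacity that antichain inequalities can certify is $\Theta(\log\log k)$.
\item The largest gap that they can certify for any rate vector is $O(\sqrt{\log n}(\log\log n)^2)$. So, the bound of \cite{Cao26b} is optimal for these inequalities, up to the $(\log\log n)^2$ factor.
\end{enumerate}
Cao \cite{Cao26b} exhibits one family of networks on which Shannon-type inequalities lose only a constant factor against the cut-set bound. Our result concerns a narrower class of inequalities, but it applies to every network.

We want to be explicit about what we do not prove. The true worst-case gap for the sum capacity remains somewhere between $\log\log k$ and $\log k$. We do not improve the $\Omega(\sqrt{\log k})$ bound for the common rate, and so the question of Adler et al.\ is still open. Also, our rounding relies on the tree structure. We do not know whether it extends to the width bound for arbitrary partial orders.

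\subsection{Organization of the Paper}

Section \ref{sec:prelim} describes the coding model and fixes notation. In Section \ref{sec:gap}, we introduce antichain inequalities and prove the separation for the sum capacity. In Section \ref{sec:limits}, we present the rounding and derive the limits of these inequalities. Three routine proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

A \emph{network} consists of a finite undirected graph $G=(V,E)$ with $n$ vertices, edge capacities $c_e>0$, and $k$ \emph{sessions} $(s_i,t_i)$ with $s_i\neq t_i$. We allow parallel edges, and sessions may share endpoints. A set $U\subseteq V$ \emph{separates} two vertices if it contains exactly one of them, and $\delta(U)$ is the set of edges whose endpoints it separates. For a symmetric function $N$ on pairs of vertices, we write $N(e)$ for its value on the endpoints of an edge $e$.

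\paragraph{Network Codes.}
In a \emph{code} with block length $B$, the source $s_i$ holds a uniformly random message $X_i\in\{0,1\}^{b_i}$, and these messages are independent. The code specifies a finite sequence of transmissions. Each of them has a fixed edge, a fixed direction and a fixed number of bits. Its content is an arbitrary function of the messages held by the sender and of what the sender has received so far. The transmissions on an edge $e$, in both directions together, contain at most $c_eB$ bits. We call their concatenation the \emph{transcript} of $e$. At the end, each sink $t_i$ computes a guess for $X_i$ from what it holds and has received. The code has \emph{error} $\eps$ if each guess is wrong with probability at most $\eps$.

A rate vector $r\in\bbR^k_{\geq0}$ is \emph{achievable} if, for every $\eps>0$, there is a code with error $\eps$, block length $B\geq1/\eps$, and $b_i\geq(r_i-\eps)B$ for all $i$. We denote the set of achievable vectors by $\Rcode$. The \emph{sum capacity} $\Scode$ is the supremum of $\sum_ir_i$ over $\Rcode$. The rates of every feasible multicommodity flow are achievable.

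The only property of codes that we will need is that the transcript of a cut reveals the messages that cross it. This is known as the crypto inequality \cite{JainVYY05,HarveyKL06}, and we recall its proof in Appendix \ref{app:crypto}. Here and below, $H$ and $I$ denote entropy and mutual information.

\begin{fact}\label{fa:crypto}
Consider a code with error $\eps$ and a set $U$ with $s_i\in U$ and $t_i\notin U$. If $Z$ includes the transcripts of all the edges of $\delta(U)$, then $H(X_i\mid Z)\leq1+\eps b_i$.
\end{fact}

\paragraph{The Cut-Set Bound.}
Let $\Rcut$ be the set of all $r\in\bbR^k_{\geq0}$ that satisfy
\begin{equation}\label{eq:cut}
\sum_{i:\ U\text{ separates }s_i,t_i}r_i\ \leq\ \sum_{e\in\delta(U)}c_e\qquad\text{for every }U\subseteq V.
\end{equation}
This is a bounded polytope that contains $\Rcode$. The \emph{cut-set bound} $\Scut$ on the sum capacity is the maximum of $\sum_ir_i$ over $\Rcut$. It combines all the cuts in the best possible way. In particular, it is never larger than the minimum multicut.

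\paragraph{Vertex Potentials and Energy.}
For vertex potentials $\phi\in\bbR^V$, we define the \emph{energy} of $\phi$ on the network and on the demands as
\[
\cE_c(\phi):=\sum_{e=\{x,y\}}c_e\,(\phi(x)-\phi(y))^2\qquad\text{and}\qquad\cE_r(\phi):=\sum_ir_i\,(\phi(s_i)-\phi(t_i))^2 .
\]
These are the quadratic forms of the two Laplacians. We say that $r$ is \emph{spectrally dominated} if $\cE_r(\phi)\leq\cE_c(\phi)$ for all $\phi$. Taking $\phi$ to be the indicator of $U$ gives \eqref{eq:cut}. So, every spectrally dominated rate vector belongs to $\Rcut$.

\paragraph{Trees and Antichains.}
We reserve the word \emph{node} for elements of a finite rooted tree $\cT$, and the word \emph{vertex} for elements of $V$. For a node $a$, the subtree $\cT_a$ consists of $a$ and all its descendants. An \emph{antichain} is a set of nodes none of which is an ancestor of another. Equivalently, their subtrees are pairwise disjoint.

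The \emph{width} of a set $D$ of nodes is the size of the largest antichain contained in $D$. We call a node of $D$ \emph{lowest} if it has no proper descendant in $D$. The lowest nodes form an antichain, and the subtree of each node of $D$ contains one of them. Hence, the width of $D$ is equal to the number of its lowest nodes.

\section{Separating the Sum Capacity from Cuts}\label{sec:gap}

The goal of this section is to establish the following theorem.

\begin{theorem}\label{thm:gap}
For every $k\geq384$, there is a unit-capacity network with $k$ sessions and a spectrally dominated rate vector $r$ such that
\[
\Scut\ \geq\ \sum_ir_i\ \geq\ \frac{\log\log k}{24}\cdot\Scode .
\]
\end{theorem}

We first describe the tool that bounds $\Scode$. We then build a network on which this tool does much better than cuts.

\subsection{Antichain Inequalities}\label{sec:antichain}

Fix a rooted tree $\cT$. A \emph{labeling} assigns a symbol $\lambda_x(a)$ to every pair of a vertex $x$ and a node $a$. For two vertices $x$ and $y$, and a node $a$, let
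\[
D(x,y):=\{a'\in\cT:\ \lambda_x(a')\neq\lambda_y(a')\}\qquad\text{and}\qquad N_a(x,y):=\text{width of }D(x,y)\cap\cT_a .
\]
We write $N(x,y)$ for the value of $N_a(x,y)$ at the root, and we call $N$ an \emph{antichain metric}. It satisfies the triangle inequality because $D(x,z)\subseteq D(x,y)\cup D(y,z)$. Distinct vertices may be at distance zero.

Note that a tree with a single node and two symbols gives the metric of a cut. Also, a sum of antichain metrics is again an antichain metric. To see this, one attaches their trees to a new root at which all the vertices have the same symbol.

The next lemma is, for zero-error codes, a special case of the width bound of Cao \cite[Section 3]{Cao26b}. For trees, it has a short direct proof, which also covers vanishing error.

\begin{lemma}\label{lem:antichain}
For every antichain metric $N$ and every $r\in\Rcode$,
\begin{equation}\label{eq:antichain}
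\sum_ir_i\,N(s_i,t_i)\ \leq\ \sum_ec_e\,N(e).
\end{equation}
\end{lemma}

\begin{proof}
Consider a code with error $\eps$ and block length $B$, and let $b_i':=(1-\eps)b_i-1$. For each edge $e=\{x,y\}$ and each lowest node $a$ of $D(x,y)$, we pick one leaf of $\cT_a$ and place the transcript of $e$ at that leaf. So, the transcript of $e$ is placed at $N(e)$ leaves. Let $Z_a$ be the collection of the transcripts placed at the leaves of $\cT_a$. Then
\begin{equation}\label{eq:leaves}
\sum_{\text{leaves }\ell}H(Z_\ell)\leq B\sum_ec_e\,N(e).
\end{equation}

Observe that $Z_a$ includes the transcript of every edge whose endpoints have different labels somewhere in $\cT_a$. Let $K_a$ be the set of sessions $i$ with $N_a(s_i,t_i)\geq1$. For $i\in K_a$, we apply Fact \ref{fa:crypto} to the set of vertices whose labels agree with $\lambda_{s_i}$ on all of $\cT_a$. This gives $H(X_i\mid Z_a)\leq1+\eps b_i$. Let us write $X_K$ for the messages of the sessions in $K$. As the messages are independent, we get, for every $K\subseteq K_a$, that
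\begin{equation}\label{eq:peel}
H(Z_a\mid X_K)-H(Z_a\mid X_{K_a})=I(Z_a;X_{K_a\setminus K}\mid X_K)\geq\sum_{i\in K_a\setminus K}b_i' .
\end{equation}

We now prove, by induction from the leaves up, that every node $a$ satisfies
\begin{equation}\label{eq:induction}
\sum_{\text{leaves }\ell\in\cT_a}H(Z_\ell)\ \geq\ H(Z_a\mid X_{K_a})+\sum_iN_a(s_i,t_i)\,b_i' .
\end{equation}
For a leaf, this is \eqref{eq:peel} with $K=\emptyset$. Otherwise, let $a_1,\ldots,a_d$ be the children of $a$, and let $K:=\bigcup_jK_{a_j}$. Conditioning does not increase entropy and entropy is subadditive, so
\[
\sum_jH(Z_{a_j}\mid X_{K_{a_j}})\geq H(Z_a\mid X_K).
\]
We add up \eqref{eq:induction} over the children and apply this bound and \eqref{eq:peel}. The resulting coefficient of $b_i'$ is $\sum_jN_{a_j}(s_i,t_i)$ for $i\in K$, it is $1$ for $i\in K_a\setminus K$, and it is $0$ otherwise. In each case, it equals $N_a(s_i,t_i)$. This proves \eqref{eq:induction}.

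At the root, \eqref{eq:induction} and \eqref{eq:leaves} give $\sum_iN(s_i,t_i)b_i'\leq B\sum_ec_eN(e)$. The lemma follows by dividing by $B$ and letting $\eps$ tend to zero.
\end{proof}

We refer to \eqref{eq:antichain} as an \emph{antichain inequality}. Its strength comes from the fact that an edge can change the labels along a whole root-to-leaf path and still have price one.

\subsection{The Network}\label{sec:network}

Fix an integer $q\geq1$, and set
\[
L:=2^q\qquad\text{and}\qquad h:=L+q-1 .
\]
Let $\cT$ be the complete binary tree whose nodes have depths $0,\ldots,h$. For a node $a$, let $\mu(a):=2^{-\mathrm{depth}(a)}$ be the fraction of the leaves that lie in $\cT_a$. Our vertex set is $V:=\bbF_2^{\cT}$, so a vertex assigns one bit to each node and $n=2^{2^{h+1}-1}$. Each vertex serves as its own label.

\paragraph{Edges.}
For a leaf $\ell$, let $P_\ell$ be the space of vectors that are supported on the path from the root to $\ell$. It has $2^{h+1}$ elements. For each $x\in V$, each leaf $\ell$, and each nonzero $g\in P_\ell$, we add a unit-capacity edge $(x,\ell,g)$ that joins $x$ and $x+g$. The number of edges is less than
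\[
M:=n\cdot2^h\cdot2^{h+1}.
\]

\paragraph{Sessions.}
For a node $a$ of depth at most $L-1$, let $z_a\in V$ be the indicator vector of the $L$ descendants of $a$ that lie exactly $q$ levels below it. For each $x\in V$ and each such node $a$, we add a session $(x,a)$ from $x$ to $x+z_a$. We give it the rate
\begin{equation}\label{eq:rates}
r_{x,a}:=\frac{M}{6L}\cdot\frac{\mu(a)}{n}.
\end{equation}
There are $k_q:=n(2^L-1)$ sessions. The values $\mu(a)$ add up to one at each of the $L$ depths, so the total rate is $M/6$.

The sessions are thus spread evenly over $L$ depths, and each of them flips $L$ nodes that are close to each other in the tree. This closeness is essential. A cut that is sensitive to a subtree $\cT_w$ is sensitive to all the depths inside it. But a session deep inside $\cT_w$ has all its $L$ nodes there, and the cut can count that session only once.

\subsection{Analysis of the Network}\label{sec:analysis}

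Bounding the sum capacity is now immediate.

\begin{lemma}\label{lem:capacity}
We have $\Scode\leq M/L$.
\end{lemma}

\begin{proof}
The endpoints of an edge differ only on one root-to-leaf path, so $N(e)=1$. The endpoints of a session differ on $L$ nodes of equal depth, so $N(s_i,t_i)=L$. Hence, \eqref{eq:antichain} implies that $L\sum_ir_i\leq M$ for every achievable $r$.
\end{proof}

This bound is tight up to a factor of two. In Appendix \ref{app:routing}, we describe a multicommodity flow of total rate $M/(2L)$.

It remains to compare the two energies. Both the edges and the sessions are invariant under translations of $\bbF_2^{\cT}$. So, as in the work of Khot and Naor \cite{KhotN06} on quotients of the cube, it suffices to compare them on the characters.

\begin{lemma}\label{lem:spectral}
The rate vector \eqref{eq:rates} is spectrally dominated.
\end{lemma}

\begin{proof}
Let us expand given potentials as $\phi(x)=\sum_y\widehat\phi(y)(-1)^{y\cdot x}$. By Parseval's identity, for every $z$ and a uniformly random $x$,
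\[
\Ex_x(\phi(x+z)-\phi(x))^2=4\sum_{y:\ y\cdot z=1}\widehat\phi(y)^2 .
\]
Let $g$ be obtained by choosing a uniformly random leaf $\ell$ and then a uniformly random element of $P_\ell$. We then have that
\[
\cE_c(\phi)=4M\sum_y\widehat\phi(y)^2\,\Pr[y\cdot g=1]\qquad\text{and}\qquad
\cE_r(\phi)=\frac{4M}{6L}\sum_y\widehat\phi(y)^2\sum_{a:\ y\cdot z_a=1}\mu(a).
\]
Therefore, it is enough to prove that, for every $y$,
\begin{equation}\label{eq:character}
\sum_{a:\ y\cdot z_a=1}\mu(a)\ \leq\ 6L\cdot\Pr[y\cdot g=1].
\end{equation}

Let $Y$ be the set of nodes in the support of $y$ that have no proper ancestor in this support, and let $\mu(Y):=\sum_{w\in Y}\mu(w)$. The path from the root to a random leaf meets the support of $y$ with probability exactly $\mu(Y)$. If it does, then $y\cdot g$ is a uniformly random bit. Otherwise, $y\cdot g=0$. Hence, $\Pr[y\cdot g=1]=\mu(Y)/2$.

Now, suppose that $y\cdot z_a=1$. Then the support of $y$ contains a node $w'$ that lies $q$ levels below $a$, and $w'\in\cT_w$ for some $w\in Y$. Both $a$ and $w$ are on the path from the root to $w'$. So, one of the following two cases holds.
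\begin{enumerate}[(a)]
\item The node $a$ belongs to $\cT_w$. For a fixed $w$, such nodes have total weight at most $\mu(w)$ at each of the $L$ possible depths of $a$.
\item The node $a$ is an ancestor of $w$ that lies between $1$ and $q$ levels above it. For a fixed $w$, such nodes have total weight at most $(2+4+\cdots+2^q)\mu(w)\leq2L\mu(w)$.
\end{enumerate}
Summing over $w\in Y$, we see that the left-hand side of \eqref{eq:character} is at most $3L\mu(Y)$, which is equal to its right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemmas \ref{lem:capacity} and \ref{lem:spectral}, our spectrally dominated rates add up to $M/6\geq\frac L6\Scode$. Also, $k_q<2^{2^{h+1}+L}\leq2^{2^{h+2}}$, and thus
\[
\log\log k_q\leq h+2=L+q+1\leq2L .
\]
Given $k\geq k_1=384$, we choose the largest $q$ with $k_q\leq k$. We then add $k-k_q$ copies of an existing session and give them rate zero. This affects neither of the two lemmas. Finally, $\log\log k\leq\log\log k_{q+1}\leq4L$, and so $L/6\geq\frac1{24}\log\log k$.
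\end{proof}

\section{The Limits of Antichain Inequalities}\label{sec:limits}

The network of Section \ref{sec:gap} is doubly exponentially large in the gap that it achieves. In this section, we show that this is unavoidable for a proof of this kind.

Let $\Ranti$ be the set of all $r\in\bbR^k_{\geq0}$ that satisfy \eqref{eq:antichain} for every antichain metric on $V$. Let $\Santi$ be the maximum of $\sum_ir_i$ over $\Ranti$. By Lemma \ref{lem:antichain}, and since cuts are antichain metrics, we have $\Rcode\subseteq\Ranti\subseteq\Rcut$.

\begin{theorem}\label{thm:limits}
There is an absolute constant $C$ such that every network with $k\geq4$ sessions and $n\geq4$ vertices satisfies
\begin{enumerate}[(a)]
\item $\Scut\leq C\log\log k\cdot\Santi$;
\item $\Rcut\subseteq C\sqrt{\log n}\,(\log\log n)^2\cdot\Ranti$.
\end{enumerate}
\end{theorem}

The proof of Lemma \ref{lem:capacity} in fact bounds $\Santi$, so part (a) is tight. The prices that Cao uses for his $\Omega(\sqrt{\log n})$ separation \cite[Section 4.3]{Cao26b} are twice an antichain metric, so part (b) is tight up to the $(\log\log n)^2$ factor.

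\subsection{Rounding at a Single Scale}\label{sec:rounding}

Both parts of the theorem rest on the following lemma. Observe that its loss depends neither on the size of the tree nor on the number of vertices outside $S$.

\begin{lemma}\label{lem:rounding}
Let $N$ be an antichain metric on $V$, let $S\subseteq V$ be nonempty, and let $\Delta\geq1$ be an integer. Set
\[
\Lambda:=1+\ln|S|,\qquad J:=\lfloor\log(8\Lambda)\rfloor,\qquad\alpha:=2J+3 .
\]
There is a random set $U\subseteq V$ such that
\begin{enumerate}[(a)]
\item any $x,y\in V$ are separated by $U$ with probability at most $\alpha N(x,y)/\Delta$;
\item any $x,y\in S$ with $N(x,y)\geq\Delta$ are separated by $U$ with probability at least $\frac1{10}$.
\end{enumerate}
\end{lemma}

We construct $U$ in three steps. First, we split $V$ into clusters whose radius is not much larger than $\Delta$. Next, we describe each vertex of a cluster by a set of blocks of its label. Finally, we take a random parity of these blocks.

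\paragraph{Clustering.}
The first step is the random partition of C\u{a}linescu et al.\ \cite{CalinescuKR04}, which works for any metric. We include its analysis in Appendix \ref{app:clustering}.

\begin{fact}\label{fa:clustering}
There is a random partition of $V$ into clusters with the following properties. Each cluster, except for one leftover cluster, has a center $o\in S$ such that $N(x,o)\leq2\Lambda\Delta$ for all its vertices $x$. The leftover cluster contains no vertex of $S$. Any $x,y\in V$ lie in different clusters with probability at most $N(x,y)/\Delta$.
\end{fact}

Applying this partition at radius $\Delta$ would separate all the required pairs, but at the usual logarithmic cost. At the larger radius $\Lambda\Delta$, its cost is constant. Our task is then to bridge the remaining factor of $\Lambda$ at a cost of only $O(\log\Lambda)$.

\paragraph{Blocks.}
Let us fix a cluster with center $o$. For a vertex $x$ of this cluster and a node $a$, define
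\[
\omega_x(a):=N_a(x,o).
\]
This quantity depends only on the restriction $\lambda_x|_{\cT_a}$ of the label of $x$ to $\cT_a$. We will repeatedly use that, for every antichain $A\subseteq\cT_a$,
\begin{equation}\label{eq:superadditive}
\sum_{a'\in A}\omega_x(a')\leq\omega_x(a)\leq2\Lambda\Delta .
\end{equation}
In particular, $\omega_x$ does not decrease as we move toward the root.

We say that a node $a$ has \emph{rank} $j$ for $x$ if $2^j\leq\omega_x(a)<2^{j+1}$. It is a \emph{$j$-block} of $x$ if it has rank $j$ and is either the root or has a parent of larger rank. The $j$-blocks of $x$ form an antichain, and every node of rank $j$ lies in the subtree of exactly one of them. Furthermore, \eqref{eq:superadditive} implies that
\begin{equation}\label{eq:onepath}
\text{the subtree of a $j$-block contains no two incomparable nodes of rank $j$.}
\end{equation}
So, the nodes of a given rank form vertical paths, much as in the heavy path decomposition of Sleator and Tarjan \cite{SleatorT83}. Here, however, the paths depend on $x$, and we have to control how they change with $x$.

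We define the \emph{signature} of $x$ to be the set of triples
\[
\Phi(x):=\big\{(j,\,a,\,\lambda_x|_{\cT_a})\ :\ 0\leq j\leq J,\ a\text{ is a $j$-block of }x\big\}.
\]
The next two lemmas show that signatures of close vertices are close, and that signatures of far vertices are far.

\begin{lemma}\label{lem:upper}
For any $x,y$ in the cluster, $|\Phi(x)\setminus\Phi(y)|\leq2(J+1)N(x,y)$.
\end{lemma}

\begin{proof}
Fix $j$, and consider the $j$-blocks $a$ of $x$ whose triple does not belong to $\Phi(y)$. There are two kinds of them.

For blocks of the first kind, $\lambda_x$ and $\lambda_y$ differ somewhere in $\cT_a$. The subtrees of these blocks are disjoint, and each of them contains a node of $D(x,y)$. So, there are at most $N(x,y)$ such blocks.

For blocks of the second kind, $\lambda_x$ and $\lambda_y$ agree on $\cT_a$. Then $a$ has rank $j$ also for $y$, but it is not a $j$-block of $y$. Hence, it is a proper descendant of a $j$-block $a^*$ of $y$. As $a$ is a $j$-block of $x$, we have that
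\[
\omega_x(a^*)\geq2^{j+1}>\omega_y(a^*).
\]
Therefore, $\lambda_x$ and $\lambda_y$ differ somewhere in $\cT_{a^*}$. At most $N(x,y)$ of the $j$-blocks of $y$ have this property. Moreover, distinct blocks $a$ of the second kind are incomparable and have rank $j$ for $y$. By \eqref{eq:onepath}, they give distinct nodes $a^*$. So, there are at most $N(x,y)$ blocks of the second kind as well.

Summing over the $J+1$ values of $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:lower}
For any $x,y$ in the cluster with $N(x,y)\geq\Delta$, we have $|\Phi(x)\,\triangle\,\Phi(y)|\geq\Delta/4$.
\end{lemma}

\begin{proof}
Take an antichain of size at least $\Delta$ in $D(x,y)$. Each of its nodes belongs to $D(x,o)$ or to $D(y,o)$. By symmetry, we may assume that at least $\Delta/2$ of them belong to $D(x,o)$, and thus have $\omega_x\geq1$. By \eqref{eq:superadditive}, fewer than $\Delta/4$ of them have $\omega_x>8\Lambda$. This leaves an antichain $A\subseteq D(x,y)$ of at least $\Delta/4$ nodes, all of which have rank at most $J$ for $x$.

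To a node $a\in A$ of rank $j$, we assign the triple of the $j$-block of $x$ whose subtree contains $a$. By \eqref{eq:onepath}, distinct nodes of $A$ receive distinct triples. Each of these triples records the symbol $\lambda_x(a)\neq\lambda_y(a)$, so none of them belongs to $\Phi(y)$.
\end{proof}

\paragraph{Random Parities.}
We can now finish the rounding with the parity test of Kushilevitz et al.\ \cite{KushilevitzOR00}.

\begin{proof}[Proof of Lemma \ref{lem:rounding}]
We sample the partition of Fact \ref{fa:clustering}, and we give the vertices of the leftover cluster the empty signature. Each cluster receives a uniformly random bit. Each triple receives a bit that equals one with probability $\frac1{2\Delta}$. All these bits are independent. We put a vertex $x$ in $U$ if the bit of its cluster and the bits of the triples of $\Phi(x)$ have an odd sum.

Let us condition on the partition. Two vertices in different clusters are separated with probability $\frac12$. Two vertices in the same cluster whose signatures differ in $d$ triples are separated with probability
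\[
p(d)=\frac12\left(1-\left(1-\frac1\Delta\right)^d\right),\qquad\text{where}\qquad\frac{1-e^{-d/\Delta}}2\leq p(d)\leq\frac d{2\Delta}.
\]
By Lemma \ref{lem:upper}, applied in both directions, $d\leq4(J+1)N(x,y)$. Together with Fact \ref{fa:clustering}, this bounds the overall probability of separating $x$ and $y$ by
\[
\frac{N(x,y)}{2\Delta}+\frac{2(J+1)N(x,y)}{\Delta}\leq\frac{\alpha N(x,y)}\Delta ,
\]
which is part (a). For part (b), recall that vertices of $S$ are never in the leftover cluster. So, either $x$ and $y$ lie in different clusters, or Lemma \ref{lem:lower} gives $d\geq\Delta/4$. In both cases, they are separated with probability at least $\frac12(1-e^{-1/4})>\frac1{10}$.
\end{proof}

\subsection{From One Scale to the Capacity Bounds}\label{sec:consequences}

\paragraph{The Sum Capacity.}
A certificate for the sum capacity has to charge every session at least some common price. So, a single scale is all that matters here.

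\begin{proof}[Proof of Theorem \ref{thm:limits}(a)]
Fix $\eps>0$. The set of all $r\in\Rcut$ with $\sum_ir_i\geq\Santi+\eps$ is compact, and each of its points violates some antichain inequality. Hence, finitely many antichain metrics $N_1,\ldots,N_m$, among which we include all the cuts, already force $\sum_ir_i<\Santi+\eps$. By linear programming duality, there are multipliers $y_j\geq0$ with
\[
\sum_jy_jN_j(s_i,t_i)\geq1\ \text{ for all }i\qquad\text{and}\qquad\sum_jy_j\sum_ec_eN_j(e)\leq\Santi+\eps .
\]
The constraints of this dual program have integer coefficients, so we can take the $y_j$ to be rational. Let $\Delta$ be their common denominator. Then $N:=\sum_j\Delta y_jN_j$ is an antichain metric with $N(s_i,t_i)\geq\Delta$ for all $i$, and $\sum_ec_eN(e)\leq\Delta(\Santi+\eps)$.

We apply Lemma \ref{lem:rounding} with $S$ being the set of the at most $2k$ endpoints of the sessions, so that $\alpha=O(\log\log k)$. For any $r\in\Rcut$, taking the expectation of \eqref{eq:cut} over the random set $U$ gives
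\[
\frac1{10}\sum_ir_i\ \leq\ \frac\alpha\Delta\sum_ec_eN(e)\ \leq\ \alpha(\Santi+\eps).
\]
As $\eps$ was arbitrary, $\Scut\leq10\alpha\,\Santi$.
\end{proof}

\paragraph{The Whole Capacity Region.}
For general rate vectors, we need to handle all the scales simultaneously. To this end, we use two results of Arora et al.\ \cite[Sections 3 and 4]{AroraLN08}. The first one builds on the theorem of Arora, Rao and Vazirani \cite{AroraRV09}. Recall that a metric has \emph{negative type} if its square root embeds isometrically into Hilbert space. Every nonnegative combination of cut metrics has negative type.

\begin{theorem}[\cite{AroraLN08}]\label{thm:aln}
Let $(W,\rho)$ be a metric space with $n\geq4$ points. The constants hidden below are absolute.
\begin{enumerate}[(a)]
\item If $\rho$ has negative type then, for every $S\subseteq W$ and $\tau>0$, there is a $1$-Lipschitz map $f:W\to L_2$ with $\|f(x)-f(y)\|\geq\Omega(\tau/\sqrt{\log|S|})$ for all $x,y\in S$ with $\rho(x,y)\geq\tau$.
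\item Suppose that, for some $A\geq1$ and for every $S\subseteq W$ and $\tau>0$, there is a $1$-Lipschitz map $f:W\to L_2$ with $\|f(x)-f(y)\|\geq\tau/(A\sqrt{\log|S|})$ for all $x,y\in S$ with $\tau\leq\rho(x,y)\leq6\tau$. Then $(W,\rho)$ embeds into $L_2$ with distortion $O(A\sqrt{\log n}\log\log n)$.
\end{enumerate}
\end{theorem}

When we apply this theorem, we identify points at distance zero. Spaces with fewer than four points embed into $L_2$ isometrically.

\begin{proof}[Proof of Theorem \ref{thm:limits}(b)]
Let $N$ be an antichain metric on $V$, and let $\tau>0$. We apply Lemma \ref{lem:rounding} with $S=V$ and $\Delta=\lceil\tau\rceil$, so that $\alpha=O(\log\log n)$, and we define
\[
\rho_\tau(x,y):=\frac\Delta\alpha\cdot\Pr[U\text{ separates }x\text{ and }y].
\]
This is a nonnegative combination of cut metrics, and $\rho_\tau\leq N$. Since $N$ takes integer values, $N(x,y)\geq\tau$ implies $N(x,y)\geq\Delta$, and thus $\rho_\tau(x,y)\geq\tau/(10\alpha)$.

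Now, take any $S\subseteq V$, and apply Theorem \ref{thm:aln}(a) to $\rho_\tau$ at scale $\tau/(10\alpha)$. The resulting map is $1$-Lipschitz also with respect to $N$. It sends any $x,y\in S$ with $N(x,y)\geq\tau$ to distance $\Omega(\tau/(\alpha\sqrt{\log|S|}))$. So, $N$ satisfies the hypothesis of Theorem \ref{thm:aln}(b) with $A=O(\alpha)$, and it embeds into $L_2$ with distortion
\[
\Gamma=O\big(\sqrt{\log n}\,(\log\log n)^2\big).
\]

Every finite Euclidean metric is a nonnegative combination of cut metrics. Hence, there is such a combination $\rho$ with $\rho\leq N\leq\Gamma\rho$. For any $r\in\Rcut$, adding up the corresponding inequalities \eqref{eq:cut} gives
\[
\sum_ir_iN(s_i,t_i)\leq\Gamma\sum_ir_i\,\rho(s_i,t_i)\leq\Gamma\sum_ec_e\,\rho(e)\leq\Gamma\sum_ec_eN(e).
\]
As $\Gamma$ does not depend on $N$, we conclude that $r/\Gamma\in\Ranti$.
\end{proof}

\appendix
\section{Appendix}

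\subsection{Proof of Fact \ref{fa:crypto}}\label{app:crypto}

Conditioning does not increase entropy, so we may assume that $Z$ consists of exactly the transcripts of $\delta(U)$. Let $X_{\mathrm{in}}$ and $X_{\mathrm{out}}$ be the messages whose sources lie inside and outside $U$, respectively.

Given a candidate value $z$ of $Z$, we can simulate the vertices of $U$ from $X_{\mathrm{in}}$ alone, by reading all the transmissions that enter $U$ from $z$. In the same way, we can simulate the other vertices from $X_{\mathrm{out}}$ alone. By induction along the sequence of transmissions, $Z=z$ holds if and only if both simulations produce the outgoing transmissions that $z$ prescribes. So, this event is the intersection of an event that depends only on $X_{\mathrm{in}}$ and an event that depends only on $X_{\mathrm{out}}$. Consequently, $X_{\mathrm{in}}$ and $X_{\mathrm{out}}$ are independent given $Z$.

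The guess of $t_i$ is a function of $X_{\mathrm{out}}$ and $Z$, while $X_i$ is a part of $X_{\mathrm{in}}$. Thus, by Fano's inequality,
\[
H(X_i\mid Z)=H(X_i\mid Z,X_{\mathrm{out}})\leq1+\eps b_i .
\]

\subsection{A Flow of Total Rate $M/(2L)$}\label{app:routing}

Consider the network of Section \ref{sec:network}, and let $\beta:=M/(2L^2)$. We send $\beta\mu(a)/n$ units of flow for the session $(x,a)$. The total rate is then $\beta L=M/(2L)$.

We spread this flow over the following random walk, which flips the $L$ nodes $w$ in the support of $z_a$ one by one. Let $e_w$ be the indicator vector of $w$. To flip $w$ at the current vertex $x'$, we choose a uniformly random leaf $\ell$ of $\cT_w$ and a uniformly random $g\in P_\ell$. We then traverse the edges $(x',\ell,g)$ and $(x'+g,\ell,g+e_w)$, omitting a step if its vector is zero.

Fix a leaf $\ell$ and a nonzero $g\in P_\ell$. By translation invariance, the $n$ edges $(\cdot,\ell,g)$ carry the same load. They are used only to flip the $L$ nodes $w$ of depth at least $q$ on the path to $\ell$. Each such node is flipped by sessions of total rate $\beta L\mu(w)$. A flip of $w$ chooses the leaf $\ell$ with probability $2^{-h}/\mu(w)$, and each of its two steps then uses the vector $g$ with probability $2^{-h-1}$. So, the total load on these $n$ edges is
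\[
L\cdot\beta L\cdot2^{-h}\cdot2^{-h}=n ,
\]
and the flow is feasible.

\subsection{Proof of Fact \ref{fa:clustering}}\label{app:clustering}

Choose a radius $R$ uniformly from $[\Lambda\Delta,2\Lambda\Delta]$ and, independently, a uniformly random order on $S$. Assign each vertex to the first $o\in S$ that is within distance $R$ of it, and to the leftover cluster if there is no such $o$. The first two properties are immediate.

Now, fix $x$ and $y$, and number the elements $o_1,o_2,\ldots$ of $S$ by nondecreasing distance to $\{x,y\}$. If $x$ and $y$ lie in different clusters, then the first element of the random order whose ball meets $\{x,y\}$ has exactly one of them in its ball. For this element to be $o_j$, two things must happen. The radius $R$ must lie between $N(o_j,x)$ and $N(o_j,y)$, which has probability at most $N(x,y)/(\Lambda\Delta)$. Also, $o_j$ must precede $o_1,\ldots,o_{j-1}$, since their balls meet $\{x,y\}$ too. This has probability $1/j$. The two events are independent, and $\sum_{j\leq|S|}1/j\leq\Lambda$. So, the total probability is at most $N(x,y)/\Delta$.

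\begin{thebibliography}{99}

\bibitem{AdlerHJKL06}
M.~Adler, N.~J.~A. Harvey, K.~Jain, R.~Kleinberg, and A.~Rasala Lehman.
On the capacity of information networks. In \emph{SODA}, 2006.

\bibitem{AhlswedeCLY00}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung.
Network information flow. \emph{IEEE Transactions on Information Theory}, 46(4), 2000.

\bibitem{AroraLN08}
S.~Arora, J.~R. Lee, and A.~Naor.
Euclidean distortion and the sparsest cut. \emph{Journal of the American Mathematical Society}, 21(1), 2008.

\bibitem{AroraRV09}
S.~Arora, S.~Rao, and U.~Vazirani.
Expander flows, geometric embeddings and graph partitioning. \emph{Journal of the ACM}, 56(2), 2009.

\bibitem{AumannR98}
Y.~Aumann and Y.~Rabani.
An $O(\log k)$ approximate min-cut max-flow theorem and approximation algorithm. \emph{SIAM Journal on Computing}, 27(1), 1998.

\bibitem{CalinescuKR04}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
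Approximation algorithms for the 0-extension problem. \emph{SIAM Journal on Computing}, 34(2), 2004.

\bibitem{Cao26a}
C.~Cao.
A $\Theta(\log k)$ worst-case gap between network coding and fractional routing in undirected multiple-unicast networks. arXiv:2612.40124.

\bibitem{Cao26b}
C.~Cao.
An $\Omega(\sqrt{\log k})$ to $O(\log k)$ gap between the cut bound and network coding capacity in undirected multiple-unicast networks. arXiv:2612.43920.

\bibitem{GargVY96}
N.~Garg, V.~V. Vazirani, and M.~Yannakakis.
Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM Journal on Computing}, 25(2), 1996.

\bibitem{HarveyKL06}
N.~J.~A. Harvey, R.~Kleinberg, and A.~Rasala Lehman.
On the capacity of information networks. \emph{IEEE Transactions on Information Theory}, 52(6), 2006.

\bibitem{JainVYY05}
K.~Jain, V.~V. Vazirani, R.~W. Yeung, and G.~Yuval.
On the capacity of multiple unicast sessions in undirected graphs. In \emph{ISIT}, 2005.

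\bibitem{KhotN06}
S.~Khot and A.~Naor.
Nonembeddability theorems via Fourier analysis. \emph{Mathematische Annalen}, 334(4), 2006.

\bibitem{KushilevitzOR00}
E.~Kushilevitz, R.~Ostrovsky, and Y.~Rabani.
Efficient search for approximate nearest neighbor in high dimensional spaces. \emph{SIAM Journal on Computing}, 30(2), 2000.

\bibitem{LeightonR99}
T.~Leighton and S.~Rao.
Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM}, 46(6), 1999.

\bibitem{LiL04}
Z.~Li and B.~Li.
Network coding: The case of multiple unicast sessions. In \emph{Allerton Conference on Communication, Control, and Computing}, 2004.

\bibitem{LinialLR95}
N.~Linial, E.~London, and Y.~Rabinovich.
The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica}, 15(2), 1995.

\bibitem{OkamuraS81}
H.~Okamura and P.~D. Seymour.
Multicommodity flows in planar graphs. \emph{Journal of Combinatorial Theory, Series B}, 31(1), 1981.

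\bibitem{SleatorT83}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26(3), 1983.

\bibitem{ZhangLL26}
X.~Zhang, B.~Li, and Z.~Li.
Network coding can beat routing in undirected multiple-unicast networks. arXiv:2610.09367.

\end{thebibliography}

\end{document}
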